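# Proximality, entropy and uniform synchronization for random interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hille, Horbacz, Oppelmayer and Szarek proved proximality, stability and a central limit theorem for random piecewise monotone interval maps that are injective on average and contract near an endpoint. We replace their sufficient conditions by necessary and sufficient ones and strengthen the conclusions. For arbitrary random continuous interval maps with atomless stationary measures, the whole interval shrinks to a random point if and only if every pair of points is proximal and the topological entropy is zero. For piecewise monotone systems that are injective on average, we determine exactly when this happens at a uniform exponential rate. In that case we obtain a spectral gap and the Berry–Esseen bound.

## 1. Introduction

Let $I=[0,1]$, and let $\mu$ be a Borel probability measure on the space of continuous maps $I\to I$ with the uniform metric. Let $\Gamma$ be its support and $\Gamma^*$ the semigroup generated by $\Gamma$. Let $g_1,g_2,\dots$ be the coordinates on $(\Omega,\mathbb P)=(\Gamma,\mu)^{\mathbb N}$. Writing compositions as products, put
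$$R_n=g_1\cdots g_n,\qquad L_n=g_n\cdots g_1,\qquad Uf=\int f\circ g\,d\mu(g).$$
The maps $R_n$ and $L_n$ have the same law. We write $|J|$ for the length of an interval, $\operatorname{Var}$ for total variation, and $N_g(y)=\#g^{-1}(y)$. A set $E$ is *invariant* if $g(E)\subset E$ for all $g\in\Gamma$.

A probability measure $\nu$ is *stationary* if $\nu=\int g_*\nu\,d\mu(g)$. Then $(R_n)_*\nu$ converges almost surely to a measure $\nu_\omega$, and $\mathbb E\nu_\omega=\nu$ [F]. One calls $\nu$ *$\mu$-proximal* if $\nu_\omega$ is almost surely a Dirac mass.

We say that $\mu$ **collapses** if $|R_n(I)|\to0$ almost surely. In that case $R_n$ converges uniformly to a random constant $\Theta$. The law of $\Theta$ is then the only stationary measure, it is $\mu$-proximal, and the Markov chain converges to it in law from every initial distribution (asymptotic stability).

### Previous results

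Following Brofferio, Oppelmayer and Szarek [BOS], the system is *$\mu$-injective* if $\int N_g(y)\,d\mu(g)\le1$ for every $y\in I$. The paper [HHOS] uses two further conditions.

* $(\mathfrak A)$ For each $x\in(0,1)$ there are $g,g'\in\Gamma$ with $g(0)=0$, $g'(1)=1$, $g(1),g'(0)\in(0,1)$ and $0<g(x)<x<g'(x)<1$.
* $(\mathfrak A+)$ Condition $(\mathfrak A)$ holds, and with positive probability $g(x)<x$ on some interval $(0,\varepsilon_g)$ or $g(x)>x$ on some interval $(1-\varepsilon_g,1)$.

The main theorem of [HHOS] states that every stationary measure of a piecewise monotone, $\mu$-injective system satisfying $(\mathfrak A+)$ is $\mu$-proximal. Under the same hypotheses, [HHOS] proves asymptotic stability, the bound $\sup_{x,y}\sum_n\mathbb E|L_nx-L_ny|<\infty$, and a central limit theorem without rate for Lipschitz observables.

Hille, Oppelmayer and Szarek [HOS] later gave criteria for unique ergodicity of continuous systems under the weaker hypothesis
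$$\mathbb P\big(\sup_n\operatorname{Var}R_n<\infty\big)>0.\tag{BV}$$

Exponential rates are known under the splitting condition of Dubins and Freedman [DF] for monotone maps. Díaz and Matias [DM] extended this to systems in which two images stay disjoint under all further compositions. Synchronization rates and limit theorems are also known when local contraction, or negativity of Lyapunov exponents, is assumed [GS, BM].

### New results

We use two conditions that depend only on $\Gamma$.

* **(Prox)** $\inf_{w\in\Gamma^*}|w(x)-w(y)|=0$ for all $x,y\in I$.
* **(Inf)** There is no nonempty finite invariant set.

Let $s_n(\varepsilon)$ be the largest cardinality of a subset of $I$ in which any two distinct points satisfy $\max_{0\le i\le n}|L_ix-L_iy|>\varepsilon$. The usual topological entropy of the random system is
$$h(\mu)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\tfrac1n\,\mathbb E\log s_n(\varepsilon).$$

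**Theorem 1.** *Let $\mu$ be any Borel probability measure on the continuous maps of $I$.*

*(a) If (Prox) and (Inf) hold and $\mu$ does not collapse, then $\operatorname{Var}R_n\to\infty$ almost surely.*

*(b) If no stationary measure has an atom, then $\mu$ collapses if and only if (Prox) holds and $h(\mu)=0$.*

**Corollary 2.** *Assume (Inf) and*
$$\mathbb P\big(\liminf_n\operatorname{Var}R_n<\infty\big)>0.\tag{1}$$
*Then the following are equivalent: (i) (Prox); (ii) every stationary measure is $\mu$-proximal; (iii) $\mu$ collapses. In particular, every $\mu$-injective system of continuous maps satisfying $(\mathfrak A)$ collapses.*

This improves the main theorem of [HHOS] in four ways:

* Piecewise monotonicity is dropped.
* $\mu$-injectivity is relaxed to (1), which is strictly weaker even than (BV).
* $(\mathfrak A+)$ is replaced by (Inf) and the necessary condition (Prox).
* The conclusion holds uniformly on $I$.

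For rates we return to piecewise monotone maps, always with finitely many pieces. Call a collapsing system with stationary measure $\nu$ **folding** if, for $\mu$-almost every $g$,
$$\nu(g(J))=\nu(J)\quad\text{for every interval $J$ on which $g$ is monotone.}$$
Put $q_n=\sup_{y\in I}\mathbb P(y\in R_n(I))$.

**Theorem 3.** *Let $\mu$-almost every map be piecewise monotone. Assume $\mu$-injectivity, (Prox) and (Inf), so that $\mu$ collapses.*

*(a) If $\mu$ is not folding, then $q_n\le C\rho^n$ for some $C<\infty$ and $\rho<1$.*

*(b) If $\mu$ is folding, then $q_n^{1/n}\to1$.*

*(c) If $(\mathfrak A+)$ holds, or if $(\mathfrak A)$ holds and $\Gamma$ is finite, then $\mu$ is not folding.*

Let $\operatorname{Var}_pf=\sup(\sum_i|f(x_i)-f(x_{i-1})|^p)^{1/p}$, the supremum being over partitions of $I$. Let $BV_p$ be the Banach algebra of functions $f:I\to\mathbb C$ with finite norm $\sup|f|+\operatorname{Var}_pf$. Every Hölder function and every function of bounded variation lies in some $BV_p$ with $p>1$.

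**Corollary 4.** *In case (a) of Theorem 3, and in particular under the hypotheses of [HHOS], the following hold.*

*(a) $\mathbb E|L_n(I)|\le C\rho^n$ and $\sup_{x,y}|\mathbb P(L_nx\le y)-\nu[0,y]|\le C\rho^n$. Almost surely $|L_n(I)|\to0$ exponentially fast.*

*(b) For $1<p<\infty$ there are $C_p$ and $\rho_p<1$ such that $\|U^nf-\nu(f)\|_{BV_p}\le C_p\rho_p^n\operatorname{Var}_pf$ for all $f\in BV_p$.*

*(c) Let $f\in BV_p$ be real with $\nu(f)=0$. Put $S_n^x=\sum_{k=1}^nf(L_kx)$ and $\sigma^2=\nu(f^2)+2\sum_{k\ge1}\nu(fU^kf)$. Then $\mathbb P(|S_n^x|\ge t)\le C_fe^{-c_ft^2/n}$ for all $x$, $n$ and $t\ge0$, with $c_f>0$. If $\sigma>0$, then*
$$\sup_{x\in I,\ t\in\mathbb R}\big|\mathbb P(S_n^x\le t\sigma\sqrt n)-\Phi(t)\big|\le C_f/\sqrt n,$$
*where $\Phi$ is the standard normal distribution function.*

No smoothness or moment hypothesis is added. The idea behind Theorem 1 is that a path whose endpoints are close covers most of its image twice. So if the number of preimages of a point stops growing, there must be preimages wherever the endpoints of the random attractor can be brought together. There are infinitely many such places.

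## 2. Crossings on the attractor

Let $\theta$ be the shift on $\Omega$ and $\mathcal F_n=\sigma(g_1,\dots,g_n)$. Define compact intervals
$$A=\bigcap_nR_n(I),\qquad A_n=A\circ\theta^n.$$
By compactness, $A_n=g_{n+1}(A_{n+1})$, and so $A=R_n(A_n)$. The interval $A_n$ is independent of $\mathcal F_n$. If $A_1$ is a point then so is $A$. By ergodicity, either $\mu$ collapses or $|A|>0$ almost surely.

**Lemma 5.** *Let $E,G$ be events with $\mathbb P(G)>0$, and let $H_n\in\mathcal F_n$. Suppose that $E\cap\theta^{-n}G\subset H_n$ for all large $n$. Then, almost surely on $E$, the event $H_n$ occurs for all large $n$.*

*Proof.* For large $n$, we have $\mathbb P(E\mid\mathcal F_n)\le1-\mathbb P(G)$ outside $H_n$. By Lévy's zero–one law, $\mathbb P(E\mid\mathcal F_n)\to1$ almost surely on $E$. ∎

Fix a minimal nonempty closed invariant set $M$. Write $\partial K$ for the set of endpoints of a compact interval $K$. Open intervals $V$ below are open relative to $I$.

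**Lemma 6.** *Assume (Prox). For every open interval $V$ meeting $M$ there is $r\ge1$ with $\mathbb P(R_r(\partial A_r)\subset V)>0$.*

*Proof.* Fix $x,y\in I$, and let $Z$ be the closure of $\{(wx,wy):w\in\Gamma^*\}$. The set $Z'=\{z:(z,z)\in Z\}$ is closed and invariant, and it is nonempty by (Prox). Also by (Prox), any two nonempty closed invariant sets intersect. Hence $Z'\supset M$, and some $w\in\Gamma^*$ sends both $x$ and $y$ into $V$.

Since $\Gamma$ is the support of $\mu$, it follows that $\sum_r2^{-r}\mathbb P(R_rx,R_ry\in V)>0$. Integrate this over the law of the endpoints of $A$, and use the independence of $R_r$ and $A_r$. ∎

Let $J\subset I$ be a nondegenerate compact interval and $f:I\to I$ a continuous map. A *crossing* of $J$ by $f$ is a compact interval $D$ such that $f(\partial D)=\partial J$ and $f(D\setminus\partial D)=J\setminus\partial J$. Distinct crossings have disjoint interiors, and there are finitely many by uniform continuity. Every compact interval whose image contains $J$ contains a crossing.

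Let $c(f,K,J)$ be the number of crossings contained in an interval $K$. It can only increase when $J$ shrinks. For compact $K$ and $k\ge1$, we have $c(f,K,J)\ge k$ exactly when $f$ takes the two endpoint values of $J$ alternately at $k+1$ successive points of $K$. This is a closed condition on $(f,K)$, so the counts below are measurable.

Let $u:I\to I$ be continuous, let $K$ be a compact interval, and let $B$ be the convex hull of $u(\partial K)$. Then
$$c(fu,K,J)\ \ge\ c(f,u(K),J)+\#\{\text{crossings }D\subset u(K)\text{ of $J$ by $f$ with }D\cap B=\emptyset\}.\tag{2}$$
Indeed, let $D\subset u(K)$ be a crossing of $J$ by $f$. Any crossing $D'$ of $D$ by $u$ is a crossing of $J$ by $fu$, and it determines $D=u(D')$. At least one such $D'$ lies in $K$. If $D\cap B=\emptyset$, choose $t\in K$ such that $u(t)$ is the endpoint of $D$ farther from $B$. The point $t$ divides $K$ into two intervals, and the image of each contains $D$. So at least two such $D'$ lie in $K$.

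A *germ* $\gamma$ is a point $y\in I$ together with one of its sides in $I$. It is represented by the intervals $J_\varepsilon=[y,y+\varepsilon]$ or $J_\varepsilon=[y-\varepsilon,y]$, according to the side. Write $\gamma\subset K$ if $J_\varepsilon\subset K$ for small $\varepsilon$, and put
$$c(f,K,\gamma)=\lim_{\varepsilon\downarrow0}c(f,K,J_\varepsilon)\in\{0,1,\dots,\infty\}.$$

**Lemma 7.** *With $f,u,K$ as above, $c(fu,K,\gamma)\ge c(f,u(K),\gamma)$. If these numbers are equal, finite and positive, then $c(f,V,\gamma)\ge1$ for every open interval $V\supset u(\partial K)$.*

*Proof.* The inequality follows from (2). In the case of equality, (2) shows that for all $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small, there are crossings of $J_\varepsilon$ by $f$ in $u(K)$ and all of them meet $B$.

Fix such a crossing $D$ for $\varepsilon_0$, and let $e$ be its endpoint with $f(e)=y$. For $\varepsilon<\varepsilon_0$, let $D_\varepsilon\subset D$ run from $e$ to the first point where $|f-y|=\varepsilon$. This is a crossing of $J_\varepsilon$, so it meets $B$. Since $f\ne y$ on $D\setminus\{e\}$, the intervals $D_\varepsilon$ shrink to $e$. Therefore $e\in B\subset V$, and $D_\varepsilon\subset V$ for small $\varepsilon$. ∎

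By Lemma 7, the numbers $c_n(\gamma)=c(R_n,A_n,\gamma)$ increase to a limit $c_\infty(\gamma)$. They are positive exactly when $\gamma\subset A$.

**Proposition 8.** *Assume (Prox). Fix a germ $\gamma$ and an open interval $V$ meeting $M$. Almost surely on $\{0<c_\infty(\gamma)<\infty\}$, we have $c(R_n,V,\gamma)\ge1$ for all large $n$.*

*Proof.* Take $r$ from Lemma 6 and put
$$G=\{R_r(\partial A_r)\subset V\},\qquad E_m=\{0<c_m(\gamma)=c_\infty(\gamma)<\infty\}.$$
Let $n\ge m$. On $E_m\cap\theta^{-n}G$, apply Lemma 7 with $f=R_n$, $u=g_{n+1}\cdots g_{n+r}$ and $K=A_{n+r}$. It gives $c(R_n,V,\gamma)\ge1$, and this event belongs to $\mathcal F_n$. Apply Lemma 5 and take the union over $m$. ∎

## 3. Proofs of Theorem 1(a) and Corollary 2

*Proof of Theorem 1(a).* By (Inf), $M$ is infinite, so there are arbitrarily many disjoint open intervals meeting $M$. Fix a germ $\gamma$ at $y$. Almost surely on $\{\gamma\subset A\}$, we have $c(R_n,I,\gamma)\to\infty$. This follows from Proposition 8 if $c_\infty(\gamma)<\infty$, and is immediate otherwise.

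Every crossing of $J_\varepsilon$ has an endpoint in $R_n^{-1}(y)$, and a point is an endpoint of at most two crossings. Hence $N_{R_n}(y)\to\infty$ almost surely on the same event. By Fubini's theorem, almost surely $N_{R_n}(y)\to\infty$ for Lebesgue-almost every $y\in A$.

Since $\mu$ does not collapse, $|A|>0$ almost surely. Banach's indicatrix formula $\operatorname{Var}R_n=\int_0^1N_{R_n}(y)\,dy$ and Fatou's lemma finish the proof. ∎

*Proof of Corollary 2.* Theorem 1(a) gives (i)⇒(iii), and (iii)⇒(ii) is immediate.

Suppose (Prox) fails for $(x,y)$. The orbit closure of this pair is a compact invariant subset of $\{(z,z'):|z-z'|\ge\delta\}$ for some $\delta>0$. It carries a stationary measure for the diagonal action. The average $\nu$ of the two marginals is stationary. Moreover $(R_n)_*\nu(J)\le\frac12$ for every interval $J$ shorter than $\delta$. So $\nu$ is not $\mu$-proximal, which proves (ii)⇒(i).

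For the last assertion, note that $N_{fg}(y)=\sum_{z\in f^{-1}(y)}N_g(z)$. Under $\mu$-injectivity it follows, as in [HHOS], that
$$(N_{R_n}(y))_{n\ge0}\text{ is a supermartingale starting at }1.\tag{3}$$
Thus $\mathbb E\operatorname{Var}R_n\le1$, and Fatou's lemma gives (1).

It remains to derive (Prox) and (Inf) from $(\mathfrak A)$. Put $\Gamma_0=\{g\in\Gamma:g(0)=0\}$. For each $x\in(0,1]$ some $g\in\Gamma_0$ satisfies $0<g(x)<x$. So every nonempty closed $\Gamma_0$-invariant set contains $0$, and a finite invariant set has no positive element. Since $\{0\}$ is not invariant, (Inf) holds.

Let $Z$ be the closure of the orbit of $(x,y)$ under the semigroup generated by $\Gamma_0$. Its first projection contains $0$. The fibre $\{z:(0,z)\in Z\}$ is therefore nonempty, closed and $\Gamma_0$-invariant, so it also contains $0$. This proves (Prox). ∎

## 4. Proof of Theorem 1(b)

Suppose first that $\mu$ collapses. Then (Prox) holds. Two orbits can be more than $\varepsilon$ apart only at times $i$ with $|L_i(I)|>\varepsilon$. Coding orbits at those times by a partition into intervals of length at most $\varepsilon$ gives
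$$\mathbb E\log s_n(\varepsilon)\le\log\lceil1/\varepsilon\rceil\sum_{i=0}^n\mathbb P(|R_i(I)|>\varepsilon)=o(n).$$
So $h(\mu)=0$.

Conversely, assume (Prox) and $|A|>0$ almost surely. We show that $h(\mu)>0$.

**Step 1. For each germ $\gamma$, we have $c_\infty(\gamma)=\infty$ almost surely on $\{\gamma\subset A\}$.**

The set $M$ carries a stationary measure $\nu$, which is atomless by hypothesis. The measure $\nu_\omega$ is carried by $A\cap M$. Only countably many points of $M$ are isolated from one side, and $\mathbb E\nu_\omega=\nu$. So $A$ almost surely contains a point at which $M$ accumulates from both sides. As $|A|>0$, the interior of $A$ contains infinitely many points of $M$.

Consequently, for every $k$ there are disjoint open intervals $V_1,\dots,V_k$ with rational endpoints, each meeting $M$, such that $\mathbb P(\bigcup V_i\subset A)>0$. By ergodicity, almost surely $\bigcup V_i\subset A_n$ for infinitely many $n$. Proposition 8 now gives $c_\infty(\gamma)\ge k$ almost surely on $\{0<c_\infty(\gamma)<\infty\}$. Since $k$ is arbitrary, this event is null.

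**Step 2. There are a nondegenerate compact interval $K$ and $\delta>0$ such that $\mathbb P(A\subset K)>0$ and $\mathbb P(\gamma\subset A)>\delta$ for every germ $\gamma\subset K$.**

Write $A=[a,b]$. Choose $z$ with $\mathbb P(a<z<b)>0$, and let $\mathbb P'$ be the probability conditioned on this event. Choose quantiles $\alpha,\beta$ with
$$\mathbb P'(a\le\alpha)\ge\tfrac13,\quad\mathbb P'(a\ge\alpha)\ge\tfrac23,\quad\mathbb P'(b\ge\beta)\ge\tfrac13,\quad\mathbb P'(b\le\beta)\ge\tfrac23.$$
Then $\alpha<z<\beta$, and $K=[\alpha,\beta]$ satisfies $\mathbb P'(A\subset K)\ge\frac13$. Every germ in $K$ lies in $[\alpha,z]$ or in $[z,\beta]$. Each of these intervals is contained in $A$ with $\mathbb P'$-probability at least $\frac13$. Take $\delta=\frac14\mathbb P(a<z<b)$.

**Step 3. Branching that persists.**

Fix an integer $k\ge4/\delta$. By Steps 1 and 2, each germ in $K$ has a representing interval $J$ and a time $t$ such that
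$$\mathbb P\big(c(R_t,A_t,J)\ge2k\big)>\delta.$$
The one or two intervals chosen at $y\in K$ form a neighbourhood of $y$ in $K$. So finitely many of them, $J_1,\dots,J_d$, cover $K$. By (2) we may use the same $t$ for all of them.

Almost surely, every crossing $D\subset A_t$ of $J_i$ by $R_t$ satisfies
$$D\subset g_{t+1}\cdots g_m(K)\quad\text{for all large }m.\tag{4}$$
To see this, let $D$ be the $j$-th crossing from the left, when it exists. It is $\mathcal F_t$-measurable. If $D\subset A_t$ and $A_m\subset K$, then the inclusion in (4) holds. Apply Lemma 5 with $E=\{D\text{ exists and }D\subset A_t\}$ and $G=\{A\subset K\}$.

Among any $2k$ crossings there are $k$ pairwise disjoint ones. Hence there are $\varepsilon>0$, $T>t$ and events $G_1,\dots,G_d$, each of probability at least $\delta$, with the following property. On $G_i$ there are $k$ crossings of $J_i$ by $R_t$, at mutual distances greater than $\varepsilon$, all contained in $g_{t+1}\cdots g_m(K)$ for every $m\ge T$.

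**Step 4. Counting separated orbits.**

Put
$$d_n(x,y)=\max_{0\le i\le n}|g_{i+1}\cdots g_n(x)-g_{i+1}\cdots g_n(y)|.$$
Let $Y_n\subset K$ have the largest cardinality among sets whose points are at mutual $d_n$-distances greater than $\varepsilon$. This condition is open, so we can choose $Y_n$ to be the first such set in an enumeration of the finite subsets of $K\cap\mathbb Q$. Then $Y_n$ is $\mathcal F_n$-measurable. Reversing the order of $g_1,\dots,g_n$ shows that $\mathbb E\log s_n(\varepsilon)\ge\mathbb E\log\#Y_n$.

For $x\in K$ let $i(x)$ be the least index with $x\in J_{i(x)}$. Call $x\in Y_n$ *good* if $\theta^n\omega\in G_{i(x)}$. By independence, the proportion of good points has expectation at least $\delta$. So the event $W_n$ that this proportion is at least $\delta/2$ has probability at least $\delta/2$.

Let $m\ge T$. Each good point has $k$ preimages in $K$ under $g_{n+1}\cdots g_{n+m}$ whose images under $g_{n+t+1}\cdots g_{n+m}$ are more than $\varepsilon$ apart. Preimages of distinct points of $Y_n$ are also at $d_{n+m}$-distance greater than $\varepsilon$. Thus, on $W_n$,
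$$\#Y_{n+m}\ge\tfrac{k\delta}2\,\#Y_n\ge2\,\#Y_n\qquad\text{for all }m\ge T.$$
Apply this successively at those times $0,T,\dots,(l-1)T$ at which the event occurs. We get $\log_2\#Y_{lT}\ge\sum_{j<l}\mathbf 1_{W_{jT}}$. Taking expectations gives $h(\mu)\ge\delta\log2/(2T)>0$. ∎

## 5. Proof of Theorem 3

By (3) and Corollary 2, $\mu$ collapses. Let $\nu$ be the law of $\Theta$.

The measure $\nu$ is atomless, by the following argument from [BOS, HHOS]. Suppose it has atoms, and let $E$ be the finite set of atoms of maximal mass $a$. For $y\in E$,
$$a=\int\nu(g^{-1}y)\,d\mu\le a\int N_g(y)\,d\mu\le a.$$
So $g^{-1}E\subset E$ almost surely, and $\int\#g^{-1}E\,d\mu=\#E$. Hence $g^{-1}E=E$ almost surely. The closed condition $g(E)\subset E$ then holds on all of $\Gamma$, contradicting (Inf).

For a finite atomless measure $\xi$ and a piecewise monotone map $g$, define the pullback
$$g^*\xi(E)=\int\#(E\cap g^{-1}y)\,d\xi(y).$$
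It is finite and atomless, and $g^*\xi(J)=\xi(g(J))$ whenever $g$ is monotone on the interval $J$. Also $(fg)^*=g^*f^*$. Folding means exactly that $g^*\nu=\nu$ almost surely. Put
$$X_n(\xi)=R_n^*\xi(I)=\int N_{R_n}\,d\xi,\qquad a_n=\sup_\xi\mathbb E\sqrt{X_n(\xi)},$$
where the supremum is over atomless probability measures.

By (3), $X_n(\xi)$ is a supermartingale, and hence so is its square root. In particular $a_n\le1$. Conditioning on $\mathcal F_n$ and normalizing $R_n^*\xi$ gives
$$a_{n+m}\le a_na_m.\tag{5}$$

The next lemma says that a measure whose pullbacks nearly keep their mass is close to $\nu$.

**Lemma 9.** *Let $\xi$ be an atomless probability measure, and let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$. For every $n$,*
$$|\xi(\varphi)-\nu(\varphi)|\le\mathbb E|R_n(I)|+3\,\mathbb E|X_n(\xi)-1|.$$

*Proof.* Write $X=X_n(\xi)$. Since $0\le\mathbb EN_{R_n}(y)\le1$,
$$\Big|\xi(\varphi)-\mathbb E\int\varphi N_{R_n}\,d\xi\Big|\le1-\mathbb EX.$$
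The measure $N_{R_n}\xi$ has mass $X$ and is carried by $R_n(I)$, which contains $\Theta$. Therefore
$$\Big|\int\varphi N_{R_n}\,d\xi-\varphi(\Theta)\Big|\le X|R_n(I)|+|X-1|\le|R_n(I)|+2|X-1|.$$
Take expectations and add the two bounds. ∎

**Proposition 10.** *If $\mu$ is not folding, then $a_n\to0$ exponentially fast.*

*Proof.* By (5), it suffices to show that $\mu$ is folding when $a_n=1$ for all $n$. Choose atomless probability measures $\xi_j$ with $\mathbb E\sqrt{X_j(\xi_j)}\ge1-1/j$. By the supermartingale property, $\mathbb E\sqrt{X_n(\xi_j)}\ge1-1/j$ for all $n\le j$.

If $X\ge0$ and $\mathbb EX\le1$, the Cauchy–Schwarz inequality gives
$$\mathbb E|X-1|=\mathbb E\big[|\sqrt X-1|(\sqrt X+1)\big]\le2\big(2-2\,\mathbb E\sqrt X\big)^{1/2}.$$
So for each fixed $n$, $X_n(\xi_j)\to1$ in $L^1$ as $j\to\infty$. Letting $j\to\infty$ and then $n\to\infty$ in Lemma 9 shows that $\xi_j\to\nu$ weakly.

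Now $X_n(\xi)=\sum_J\xi(R_n(J))$, a finite sum over the monotone pieces of $R_n$. Since $\nu$ is atomless, $X_n(\xi_j)\to X_n(\nu)$ almost surely. Hence $X_n(\nu)=1$ almost surely for every $n$.

Condition on $g_1=g$. For $\mu$-almost every $g$, the measure $g^*\nu$ is an atomless probability measure with $X_n(g^*\nu)=1$ almost surely for every $n$. Lemma 9 gives $g^*\nu=\nu$. ∎

*Proof of (a).* Fix $y$, and let $\xi_\varepsilon$ be normalized Lebesgue measure on $[y-\varepsilon,y+\varepsilon]\cap I$. By (3), almost surely $R_n$ is not identically $y$. So almost surely on $\{y\in R_n(I)\}$, the interval $R_n(I)$ contains a germ at $y$, and $\liminf_{\varepsilon\to0}X_n(\xi_\varepsilon)\ge\frac12$. Fatou's lemma gives $q_n\le\sqrt2\,a_n$. Now apply Proposition 10. ∎

*Proof of (b).* Let $\ell(g)$ be the least number of monotone pieces of $g$. The sets $\{\ell\le k\}$ are closed, so $\ell$ is measurable. In the folding case,
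$$1=X_n(\nu)\le\ell(R_n)\,\nu(R_n(I)).$$
If $z_1,\dots,z_{\ell(g)-1}$ divide $I$ into monotone pieces of $g$, then $\ell(gf)\le\ell(f)+\sum_iN_f(z_i)$.

Fix $k$, and put $E_n=\{\ell(g_i)\le k\text{ for all }i\le n\}$ and $b_n=\mathbb E[\ell(R_n)\mathbf 1_{E_n}]$. Conditioning on $g_1$ and using (3) gives $b_n\le b_{n-1}+k-1$. As $b_0=1$, we have $b_n\le kn$ for $n\ge1$. By Cauchy–Schwarz, $\mathbb P(E_n)^2\le b_n\,\mathbb E[1/\ell(R_n)]$. Therefore
$$q_n\ \ge\ \mathbb E\,\nu(R_n(I))\ \ge\ \frac{\mu(\ell\le k)^{2n}}{kn}.\tag{6}$$
Take $n$-th roots, let $n\to\infty$, and then let $k\to\infty$. ∎

*Proof of (c).* The argument is close to the one used in [BOS] to exclude zero Furstenberg entropy. Suppose $\mu$ is folding and $(\mathfrak A)$ holds. The support of $\nu$ is closed and invariant, so it contains $0$ by Section 3. Thus $F(x)=\nu[0,x]$ is continuous, vanishes at $0$, and is positive for $x>0$.

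For $\varepsilon>0$ let $x_\varepsilon\in(0,\varepsilon]$ be the least point with $F(x_\varepsilon)=F(\varepsilon)$. Suppose $g^*\nu=\nu$, $g(0)=0$, and $g$ is monotone on $[0,\varepsilon]$. Then $F(g(x_\varepsilon))=F(x_\varepsilon)$, so $g(x_\varepsilon)\ge x_\varepsilon$.

Taking $\varepsilon$ small contradicts the first alternative in $(\mathfrak A+)$, and the second alternative is symmetric. If $\Gamma$ is finite, one $\varepsilon<1$ works for every $g\in\Gamma$ fixing $0$, which contradicts $(\mathfrak A)$. ∎

## 6. Proof of Corollary 4

**(a)** We have $\mathbb E|L_n(I)|=\int_0^1\mathbb P(y\in R_n(I))\,dy\le q_n$. The almost sure statement follows from Markov's inequality and the Borel–Cantelli lemma. Both $R_nx$ and $\Theta$ lie in $R_n(I)$. So the events $\{R_nx\le y\}$ and $\{\Theta\le y\}$ agree unless $y\in R_n(I)$, which gives the second bound.

**(b)** Let $F:I\to I$ be nondecreasing, fix a partition $(x_i)$, and put
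$$X=\sum_i|F(R_nx_i)-F(R_nx_{i-1})|.$$
We claim that $\mathbb EX\le1$ and $\mathbb E\sqrt X\le a_n$. For continuous $F$ this holds because $X\le X_n(dF)$, by the intermediate value theorem. A general $F$ is the pointwise limit of its piecewise linear interpolations along a countable dense set containing $0$, $1$ and all its discontinuities. The claim follows by Fatou's lemma.

Jensen's inequality for $p\ge2$, and Hölder's inequality for $1<p<2$, now give
$$\mathbb EX^{1/p}\le a_n^\kappa,\qquad\kappa=2\min(1/p,\,1-1/p).$$

Suppose $\operatorname{Var}_pf=1$, and take $F(x)=(\operatorname{Var}_pf|_{[0,x]})^p$. Then $|f(x)-f(y)|^p\le|F(x)-F(y)|$. By Minkowski's inequality,
$$\Big(\sum_i|U^nf(x_i)-U^nf(x_{i-1})|^p\Big)^{1/p}\le\mathbb EX^{1/p}\le a_n^\kappa.$$
Since $\nu(U^nf)=\nu(f)$, we also have $\sup|U^nf-\nu(f)|\le\operatorname{Var}_p(U^nf)$. Hence $\|U^nf-\nu(f)\|_{BV_p}\le2a_n^\kappa$, and Proposition 10 applies.

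**(c)** By (b), $\psi=\sum_{k\ge0}U^kf$ is bounded and $f=\psi-U\psi$. Therefore
$$S_n^x=\sum_{k=1}^n\big(\psi(L_kx)-U\psi(L_{k-1}x)\big)+U\psi(x)-U\psi(L_nx).$$
The sum is a martingale with bounded increments, so Azuma's inequality gives the tail bound.

For the Berry–Esseen bound we use Nagaev's spectral method; see [HH]. Since $BV_p$ is a Banach algebra, the operators $U_t\varphi=U(e^{itf}\varphi)$ depend analytically on $t$. Moreover $\mathbb Ee^{itS_n^x}=U_t^n1(x)$.

By (b), $1$ is a simple eigenvalue of $U$, and the rest of the spectrum lies in a disc of radius less than $1$. Analytic perturbation theory then gives, for small $t$, an analytic eigenvalue $\lambda(t)$ with an analytic rank-one projection $\Pi_t$. These satisfy $\|U_t^n(\mathrm{Id}-\Pi_t)\|\le Cr^n$ for some $r<1$. As $\Pi_t1=1+O(|t|)$, we obtain, uniformly in $x$,
$$\mathbb Ee^{itS_n^x}=\lambda(t)^n(1+O(|t|))+O(|t|r^n).$$

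Let $v_t$ be the eigenvector with $\nu(v_t)=1$. Then $\lambda(t)=\nu(e^{itf}v_t)$, so $\lambda'(0)=0$. Differentiating $U_tv_t=\lambda(t)v_t$ gives $v_0'=i\sum_{k\ge1}U^kf$, and hence $\lambda''(0)=-\sigma^2$. If $\sigma>0$ and $t_0>0$ is small, it follows that for real $|t|\le t_0\sqrt n$,
$$\big|\mathbb Ee^{itS_n^x/\sqrt n}-e^{-\sigma^2t^2/2}\big|\le\frac{C|t|}{\sqrt n}\big((1+t^2)e^{-\sigma^2t^2/4}+r^n\big).$$
Esseen's smoothing inequality completes the proof. ∎

If $\sigma=0$, the same expansion gives $S_n^x/\sqrt n\to0$ in probability. So the central limit theorem of [HHOS] is recovered in all cases.

## 7. Sharpness

**Condition (1) can reach the exact threshold.** Consider the example of [BOS, HHOS]. The maps $x/3$ and $(x+2)/3$ each have probability $p\in(0,\frac12]$. The zigzag map with three full branches, of slopes $3,-3,3$, has probability $1-2p$. Condition $(\mathfrak A)$ holds, and $\operatorname{Var}R_n=3^{Z_n}$, where $Z_n$ is a simple random walk with drift $1-4p$.

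The system is $\mu$-injective exactly for $p\ge\frac25$. Condition (BV) holds exactly for $p>\frac14$, and (1) holds exactly for $p\ge\frac14$. So Corollary 2 gives collapse for all $p\ge\frac14$. For $p<\frac14$ there are at least two stationary measures [BOS, Proposition 4.4].

**Condition (Inf) cannot be dropped.** Choose $x/2$ and $\sqrt x$ with equal probabilities. Both maps are injective, and (Prox) holds. In the coordinate $u=-\log x$ they become $u+\log2$ and $u/2$. This affine system contracts on average, so it has a stationary law on $[0,\infty)$. Since $\delta_0$ is also stationary, the system does not collapse.

**Folding occurs under $(\mathfrak A)$.** Random folds of the form $|x-t|$ were studied in [ALLPZ]. Here is a $\mu$-injective variant. Let $\pi(u)=\operatorname{dist}(u,2\mathbb Z)$ and
$$g_{s,t}(x)=\pi(s+|x-t|),$$
with $(s,t)$ uniform on $(\mathbb R/2\mathbb Z)\times[0,1]$. These maps have slopes $\pm1$ and at most four monotone pieces.

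For fixed $t$ and $y$, the mean numbers of preimages of $y$ in $[0,t]$ and $[t,1]$ are at most $t$ and $1-t$. So the system is $\mu$-injective. The map $g_{-t,t}$ fixes $0$ and equals $x-2t$ for $x\ge2t$. Together with the symmetry $1-g_{s,t}(1-x)=g_{s+1,1-t}(x)$, this gives $(\mathfrak A)$. Hence the system collapses.

Each $g_{s,t}(x)$ is uniformly distributed, so $\nu$ is Lebesgue measure and the system is folding. By (6), $\mathbb E|L_n(I)|\ge1/(4n)$. Thus, for $\mu$-injective systems, $(\mathfrak A)$ alone suffices for collapse but not for an exponential rate.
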